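\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propos}[thm]{Proposition}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\AA{{\mathcal A}}
\def\LL{{\mathcal L}}
\def\RR{{\mathcal R}}
\def\e{\epsilon}
\def\g{\gamma}
\def\G{\Gamma}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof#1}\par}
\newcommand{\parttitle}[1]{\medskip{\bf #1}\par}

\title{\sf Scaling limit and Hack's law for the drainage network of a self-affine landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
We study the directed drainage network given by steepest descent on a fractional Brownian surface of Hurst index $H\in(1/2,1)$. A single river converges to fractional Brownian motion. Seen from one of its rivers, on a smaller scale, the network converges to the coalescing Kraichnan flow, which takes the place of the Brownian web. The basins obey Hack's law with exponent $(3-2H)/(4-2H)$. This exponent takes every value between $1/2$ and $2/3$. No small parameter is assumed.

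\section{Introduction and results}

\paragraph{The drainage network of a self-affine landscape}
Fix $H\in(1/2,1)$. Let $B$ be a fractional Brownian surface, that is, a centered Gaussian field on $\R^2$ with
\[
\E(B(z)-B(z'))^2=|z-z'|^{2H}.
\]
Let $(\omega(z),\,z\in\Z^2)$ be i.i.d.\ symmetric random variables, independent of $B$. They model microscopic roughness, and $\omega\equiv0$ is allowed.

A \emph{site} is a point $(x,t)\in\Z^2$ with $x+t$ even, and $t$ is its \emph{level}. Water at $(x,t)$ moves to whichever of $(x\pm1,t+1)$ has the smaller value of $B+\omega$. This is steepest descent on a landscape tilted steeply in the $t$ direction. The path issued from a site is its \emph{river}, and $X=(X_t)_{t\ge0}$ denotes the river of the origin. Rivers do not cross, and they coalesce when they meet.

The \emph{basin} of the origin is the set of sites whose rivers pass through the origin. Let $\AA$ be the number of its sites, and let $\LL$ be the largest $n$ such that it contains a site of level $-n$.

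\paragraph{Main results}
Put
\begin{equation}
\g=2-2H,\qquad \zeta=\frac1{1+\g}=\frac1{3-2H},\qquad h=\frac1{1+\zeta}=\frac{3-2H}{4-2H}.
\end{equation}
Paths are interpolated linearly, and $\Rightarrow$ is weak convergence for the locally uniform topology.

\begin{thm}\label{one}
There is $\kappa\in(0,\infty)$ such that $(n^{-H}X_{nt})_{t\ge0}\Rightarrow 2\kappa(2H-1)^{-1/2}B^H$, where $B^H$ is a standard fractional Brownian motion of index $H$.
\end{thm}

Rivers of length $n$ turn out to interact at distances of order $n^\zeta$, and $\zeta<H$. We therefore look at the network from one of its rivers. Given $\sigma>0$ and points $(y_j,s_j)\in\R\times[0,\infty)$, $1\le j\le k$, set $Y^0\equiv0$. Let $Y^j$, started from $y_j$ at time $s_j$, be continuous local martingales in a common filtration such that
\begin{equation}\label{kr}
d\langle Y^i-Y^j\rangle_t=\sigma^2|Y^i_t-Y^j_t|^{2H-1}dt,\qquad 0\le i,j\le k,
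\end{equation}
and such that any two stay together once they meet. Between meetings the diffusion matrix of the distinct particles is smooth and nondegenerate, so this determines a unique law. We call it the \emph{coalescing Kraichnan motion}. It describes particles carried by a velocity field that is white in time and fractional Brownian in space; see \cite{Ha,GV,LR}.

\begin{thm}\label{flow}
There is $\sigma\in(0,\infty)$ with the following property. Let $X^j$ be the river of the site of level $\lfloor ns_j\rfloor$ with abscissa $X_{\lfloor ns_j\rfloor}+2\lfloor y_jn^\zeta/2\rfloor$. Then
\[
\big(n^{-\zeta}(X^j_{nt}-X_{nt}),\ t\ge s_j\big)_{1\le j\le k}\Rightarrow(Y^j)_{1\le j\le k}.
\]
\end{thm}

\begin{thm}[Hack's law]\label{hack}
Let $b=2\zeta^2/\sigma^2$. As $n,a\to\infty$,
\begin{equation}\label{tails}
\P(\LL\ge n)\sim\frac{2b^\zeta}{\G(1+\zeta)}\,n^{-\zeta},\qquad
\P(\AA\ge a)\asymp a^{-(1-h)}.
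\end{equation}
The laws of $\log(\LL/\AA^h)$ given $\{\AA\ge a\}$, $a\ge2$, form a tight family.
\end{thm}

The law of $\omega$ affects only the constants. The method uses $H>1/2$ throughout, and we make no claim for $H\le1/2$.

Our starting point is the work of Coletti, Fontes and Dias \cite{CFD}, who showed that the network of Gangopadhyay, Roy and Sarkar \cite{GRS} converges to the Brownian web \cite{FINR}. The same limit arises for Scheidegger's network \cite{Sch,FINR}, the directed spanning forest \cite{CSST} and localized disturbance flows \cite{CLPZ}. The Hack exponent that goes with it is $2/3$; for the model of \cite{GRS} this is a theorem of Roy, Saha and Sarkar \cite{RSS}.

Natural basins have an exponent of about $0.57$ to $0.6$ \cite{Hack,RR,DR}, and accounting for the difference is an old question in the scaling theory of river networks. Natural relief is commonly modeled as self-affine, and drainage on correlated Gaussian surfaces has been studied in the physics literature \cite{SR}. We know of no earlier rigorous exponents for such networks. In Theorem~\ref{hack}, the values $H=3/4$ and $H=5/6$ give $h=3/5$ and $h=4/7$. The model has no erosion, so correlations in the relief are by themselves enough to produce exponents in the observed range.

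The closest mathematical results that we know concern passive tracers. For smooth, slowly decorrelating velocity fields in a weak coupling limit, one tracer becomes a fractional Brownian motion \cite{KR}, while the separation of two tracers becomes a diffusion on a longer time scale \cite{KNR}. Here the coupling is fixed, and Hack's law requires us to follow rivers down to exact coalescence.

The main differences from \cite{CFD} are these. a) The gap between two rivers is no longer a martingale. We show that it almost is one, since on a thin tube the influence of the past can be made translation invariant by a small Cameron--Martin shift (Lemmas~\ref{straight} and~\ref{mart}). b) It is not clear at the outset that $X_n=o(n)$. For this we adapt an idea of Blondel, Hil\'ario and Teixeira \cite{BHT}: a slow path delays all those behind it. c) We must show that a river responds linearly to the large scale slope, in the spirit of Taqqu's reduction principle \cite{Ta}, and that the response does not vanish (Propositions~\ref{red} and~\ref{pos}).

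\section{Proof of Theorems~\ref{one}, \ref{flow} and \ref{hack}}

The three theorems are proved in Subsections~\ref{s1}, \ref{s2} and~\ref{s3}. We first set up the tools common to all of them.

\paragraph{Conventions}
The letter $L$ always denotes a power of $2$, and $\beta=(1+H)/2$. Lengths that have to be even integers are rounded without comment.

Given a large parameter $N$, an event holds \emph{with overwhelming probability} (w.o.p.) if, for every $K$, it fails with probability at most $e^{-(\log N)^K}$ for $N$ large. We write $Y\prec a$ if $|Y|\le N^\e a$ w.o.p.\ for every $\e>0$. These notions survive polynomial union bounds. For polynomially bounded $Y$ and $1/a$, the relation $Y\prec a$ passes to conditional expectations of $Y$.

If $d_1,\dots,d_M$ can be split into $J$ martingale difference sequences, Burkholder's inequality gives, for $p\ge2$,
\begin{equation}\label{burk}
\Big\|\sum_i d_i\Big\|_p\le Cp\,\min(M,\sqrt{MJ})\,\max_i\|d_i\|_p.
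\end{equation}

\paragraph{Noise and prediction}
Take a nonzero smooth radial function $\varphi\ge0$, positive definite and supported in the unit disc. Let $W$ be white noise on $\R^2\times(0,\infty)$. By scaling and isotropy, after normalizing $\varphi$ we may write
\[
B(z)=\int s^{H-3/2}\Big[\varphi\Big(\frac{z-y}s\Big)-\varphi\Big(\frac{-y}s\Big)\Big]W(dy,ds).
\]
We call $s$ the \emph{scale}, and we ignore additive constants in $B$. Let $B_L$, $B_{\le L}$ and $B_{>L}$ be the contributions of the scales in $(L/2,L]$, $(0,L]$ and $(L,\infty)$. On $\Z^2$, the field $B_{\le1/2}$ is i.i.d.\ and nondegenerate.

Let $\F_t$ be generated by $W$ on $\{y_2<t+s\}$ and by $\omega$ up to level $t$. It determines the network up to level $t$. The remaining noise is called \emph{fresh}. The \emph{prediction} is $g^t=\E[B|\F_t]$. The field $B-g^t$ is independent of $\F_t$, and its law is invariant under translations and reflections in $x$.

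Shifting $W$ by a function of $L^2$ norm $\varrho$ gives a law $\P'$ whose density $\mathcal D$ satisfies
\begin{equation}\label{cm}
\|\mathcal D\|_q=e^{(q-1)\varrho^2/2},\qquad \P'(E)^2\le e^{\varrho^2}\P(E),\qquad
\|\mathcal D-1\|_2\le2\varrho\ \text{ if }\varrho\le1.
\end{equation}

\begin{lemma}\label{cost}
Let $f\in C^2_c(\R^2)$ and $r>0$. There is a shift of $W$, linear in $f$, which adds $f$ to $B$. It involves only scales $s\le r$ and points $y$ within $2r$ of the support of $f$, and
\[
\varrho^2\le Cr^{-2-2H}\big(\|f\|_2^2+r^4\|\nabla^2f\|_2^2\big).
\]
\end{lemma}

\proofof{}
Let $U_r$ be the average over $s\in(r/2,r]$ of convolution with the probability density proportional to $\varphi(\cdot/s)$. Shifting these scales by a suitable constant times $r^{-1}s^{-H-1/2}f(y)$ adds $U_rf$ to $B$, with squared norm $Cr^{-2-2H}\|f\|_2^2$. The Fourier multiplier of $1-U_r$ at frequency $p$ lies in $[0,\min(1,Cr^2|p|^2)]$.

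Put $f_0=f$ and $f_{k+1}=(1-U_{2^{-k}r})f_k$. Then $\|f_{k+1}\|_2\le C4^{-k}r^2\|\nabla^2f\|_2$ and $f=\sum_kU_{2^{-k}r}f_k$. The squared norms are summable because $2+2H<4$. $\square$

\medskip

For $m\ge1$ we measure the prediction by
\[
\G_m(x,t)=\sum_{k=1}^4m^{k-H}\sup\big\{|\nabla^kg^t(x',t+u)|:\ |x'-x|\le20m,\ m/2\le u\le4m\big\}.
\]
Lemma~\ref{cost}, with a smooth cutoff and $r=m/100$, shows that
\begin{equation}\label{erase}
\begin{array}{c}
\text{a shift of the fresh noise of norm at most }C\G_m(x,t)\text{ makes}\\
g^t\text{ constant on }[x-10m,x+10m]\times[t+m,t+3m].
\end{array}
\end{equation}
Let $G_L(x,t)=\sum_{k=1}^4L^{k-H}\sup|\nabla^k\E[B_L|\F_t]|$, the suprema being over the disc of radius $100L$ about $(x,t)$. As $\E[B_L|\F_t]$ vanishes beyond level $t+2L$,
\begin{equation}\label{GG}
\G_m(x,t)\le C\sum_{L>m/4}(m/L)^{\g/2}G_L(x,t).
\end{equation}
The process $G_L(\cdot,t)$ is independent of $\F_{t-102L}$. By scaling and Fernique's theorem, its supremum over an interval of length $CL$ has Gaussian tails. For $L>1/4$, the point $X_t$ is within $CL$ of an $\F_{t-102L}$-measurable point. Hence, for any fixed $y$,
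\begin{equation}\label{Gtail}
\P\big(G_L(X_t+y,t)>v\,\big|\,\F_{t-102L}\big)\le Ce^{-cv^2}.
\end{equation}
In particular $\G_m$ has uniformly Gaussian tails, both at fixed points and at the points $(X_t+y,t)$.

\paragraph{Gaps are almost martingales}
Fix $(x_0,t)$ and let
\[
\bar g(x,t')=g^t(x_0,t')+(x-x_0)\,\partial_xg^t(x_0,t').
\]
Replacing $g^t$ by $\bar g$ beyond level $t$ gives the \emph{straightened} network. Given $\F_t$, its law is invariant under even translations in $x$. So in this network the mean gap between two rivers started from given sites of the same level is exactly conserved.

\begin{lemma}\label{straight}
Let $J$ be a finite set of positive integers, and let $1\le R(u)\le4u$ for $u\in J$. Let $R_L$ be the maximum of $R$ on $J\cap(L/2,2L)$, or $0$ if this set is empty. There is an $\F_t$-measurable shift of the fresh noise which replaces $g^t$ by $\bar g$ on the tube $\{(x,t+u):u\in J,\ |x-x_0|\le R(u)\}$ and satisfies
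\[
\varrho^2\le C\sum_L\G_L(x_0,t)^2\,R_L/L.
\]
\end{lemma}

\proofof{}
Take a smooth $\psi$ supported in $[1/2,2]$ with $\sum_L\psi(u/L)=1$ for $u>0$. Take a smooth $\chi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. When $R_L>0$, put
\[
f_L(x,t+u)=\psi(u/L)\,\chi((x-x_0)/R_L)\,(\bar g-g^t)(x,t+u).
\]
By Taylor's formula in $x$, we have $|f_L|\le C\G_LR_L^2L^{H-2}$ and $|\nabla^2f_L|\le C\G_LL^{H-2}$. The support has area at most $CLR_L$. Lemma~\ref{cost} with $r=R_L/100$ adds $f_L$ at squared norm $C\G_L^2(R_L/L)^{1+\g}$, and $R_L\le8L$. This shift uses only fresh noise located between levels $t+L/3$ and $t+3L$. So the shifts for different $L$ have bounded overlap, and their sum does the job. $\square$

\begin{lemma}\label{mart}
Let $\ell$ and $A$ be even, $1\le R_0\le\ell<n\le N^2$, and $N$ large. Consider the tube with $R(u)=R_0(u/\ell)^\beta$, $\ell\le u\le n$. Let $\Delta$ be the displacement in $n$ steps of the river of $(x',t)$ minus that of the river of $(x,t)$. Suppose that, given $\F_t$, the following hold with probability at least $1-N^{-10}$.
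\begin{itemize}
\item[(a)] After $\ell$ steps, each of the two rivers has moved by at most $A$.
\item[(b)] Up to level $t+n$, the four rivers of $(x\pm A,t+\ell)$ and $(x'\pm A,t+\ell)$ use only heights in the tube, and their total displacements differ by at most $D$.
\end{itemize}
Then, with $\G=\max_{\ell/2<L<2n}\G_L(x_0,t)$,
\[
|\E[\Delta|\F_t]|\le2A+C\G(R_0/\ell)^{1/2}D+1.
\]
\end{lemma}

\proofof{}
We work given $\F_t$. Let $Y$ be the displacement from $(x'+A,t+\ell)$ minus that from $(x-A,t+\ell)$. Then $|Y|\le2N^2$. Since rivers do not cross, $\Delta\le2A+Y$ on (a).

The shift of Lemma~\ref{straight} has norm $\varrho\le C\G(R_0/\ell)^{1/2}$. If $\varrho>1$, the bound $|Y|\le D$ on (b) suffices. Otherwise (b) fails with $\P'$-probability at most $2N^{-5}$. On (b), the shifted rivers are those of the straightened network, where $Y$ has mean zero. So $\E'Y=O(N^{-3})$, while $|\E Y-\E'Y|\le2\varrho\|Y\|_2$ by \eqref{cm}. This proves the upper bound. Exchanging $x$ and $x'$ gives the lower bound. $\square$

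\subsection{A single river}\label{s1}

Put
\[
\eta(x,t)=B(x-1,t+1)-B(x+1,t+1),\qquad I_n(x,t)=\sum_{s=0}^{n-1}\eta(x,t+s),
\]
and $I_n=I_n(0,0)$. The field $\eta$ is stationary. At $z=(x,t)$, its covariance is
\begin{equation}\label{cov}
K(z)=4H|z|^{-\g}\big(1-\g x^2/|z|^2\big)+O(|z|^{-\g-2}).
\end{equation}
Thus $\E I_n^2\sim4n^{2H}/(2H-1)$, and the Gaussian process $n^{-H}I_{nt}$ converges to $2(2H-1)^{-1/2}B^H_t$. Theorem~\ref{one} is then a consequence of the following three results.

\begin{propos}\label{apriori}
$\max_{k\le N}|X_k|\prec N^H$.
\end{propos}

Adding the plane $-\theta x/2$ to $B$ adds $\theta$ to $\eta$. Write $\E^\theta$ for the resulting expectation, and define the \emph{response} $\kappa_n=n^{-1}\frac d{d\theta}\E^\theta X_n|_{\theta=0}$.

\begin{propos}\label{red}
There are $\kappa\in\R$ and $\delta_0>0$ such that $|\kappa_N-\kappa|\le CN^{-\delta_0}$ and $\max_{k\le N}|X_k-\kappa I_k|\prec N^{H-\delta_0}$.
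\end{propos}

\begin{propos}\label{pos}
$\kappa>0$.
\end{propos}

We need an estimate for sums over boxes in fixed positions.

\begin{lemma}\label{sums}
There is $H'\in(1/2,H)$ with the following property. Let $F$ be a centered function of the increments of $B$ and of $\omega$ in $[-n,n]\times[0,n]$, with $|F|\le A$. Let $F_i$ be its translate by $(0,in)$, and let $k_F=n^{-1}\frac d{d\theta}\E^\theta F|_{\theta=0}$. Then $|k_F|\le CAn^{-H}$ and, for $p\ge2$,
\[
\Big\|\sum_{i<M}F_i-k_FI_{Mn}\Big\|_p\le Cp^2AM^{H'}.
\]
In particular $\|\sum_{i<M}F_i\|_p\le Cp^2AM^H$.
\end{lemma}

\proofof{}
Let $\|f\|_*=n^{1-H}\sup|\nabla f|+n^{2-H}\sup|\nabla^2f|$, with suprema over $[-2n,2n]^2$. By Lemma~\ref{cost}, the function $f-f(0)$ can be added on the box by a shift of the scales $s\le n$, of norm at most $C\|f\|_*$. So for $L\ge n$ the functions
\[
\Psi_L(f)=\E F(B_{\le L}+f),\qquad \Phi(f)=\E F(B+f)
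\]
have first and second derivatives bounded by $CA$ with respect to $\|\cdot\|_*$. This gives the bound on $k_F$.

The $L^p$ norm of $\|B_{>L}\|_*$ is at most $C\sqrt p\,(n/L)^{\g/2}$. After subtracting from $B_{>L}$ its tangent plane at $0$, it is at most $C\sqrt p\,(n/L)^{1+\g/2}$. Since $\Phi(f)=\E\Psi_L(f+B_{>L})$ and $B_{>L}$ is centered, $|\Phi-\Psi_L|\le CA(n/L)^\g$.

Let $\mathcal S_L$ be generated by the noise of scales $s>L$, and let $\theta_L=-2\partial_xB_{>L}(0)$. We have $\Phi(0)=0$. Adding a linear function of $t$ changes $\Phi$ only for functions $F$ that see increments in $t$; in all our uses $F$ depends on $B$ through $\eta$ alone, and we take this as part of the hypothesis. Expanding $\Phi$ at $0$ then gives, with an error in $L^p$,
\[
\E[F|\mathcal S_L]=\Psi_L(B_{>L})=k_Fn\theta_L+O\big(pA(n/L)^\g\big).
\]
The same expansion holds for $k_F\E[I_n|\mathcal S_L]$. Thus $Y=F-k_FI_n$ satisfies $\|Y\|_p\le CpA$ and $\|\E[Y|\mathcal S_L]\|_p\le CpA(n/L)^\g$.

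Write $Y$ as the sum of $Y-\E[Y|\mathcal S_{L_0}]$, where $n\le L_0<2n$, and of the differences $\E[Y|\mathcal S_L]-\E[Y|\mathcal S_{2L}]$, $L\ge L_0$. Given $\mathcal S_{2L}$, the translates of the $L$-th difference are centered and $CL/n$-dependent. The first term is similar. By \eqref{burk}, the norm to be estimated is at most
\[
Cp^2A\sum_{L\ge n}(n/L)^\g\min\big(M,\sqrt{ML/n}\big)\le Cp^2AM^{H'}
\]
for any $H'>\max(1/2,1-\g)$. Finally, $\max(1/2,1-\g)<H$. $\square$

\proofof{ of Proposition~\ref{apriori}}
Let $\lambda=(\log N)^K$ and $M=\lceil\lambda^{K'}\rceil$, with arbitrary fixed $K\ge3$ and $K'\ge6/\g$. All lengths below are at most $N^2$, so a union bound over sites costs a factor $N^C$. We first show that the speed of a river is small, and then find the exponent.

\parttitle{Part I}
Let $q(\ell,a)=\P(|X_\ell|>a\ell)$ for even $\ell$ and $a\le1$. We claim that, for a constant $c>0$,
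\begin{equation}\label{delay}
q(2M\ell,(1-c)a)\le N^Cq(\ell,a)+Ce^{-\lambda}.
\end{equation}
Put $t_i=2i\ell$, and let $a'$ be the largest even integer not exceeding $a\ell$. Let $E_i$ be the event that the river of $(X_{t_i}+a',t_i+\ell)$ has nonpositive displacement after $\ell$ steps. Once the prediction is erased by \eqref{erase}, this has probability at least $1/2$, by reflection symmetry. So \eqref{cm} gives
\[
\P(E_i|\F_{t_i})\ge\tfrac14\exp\big(-C\G_\ell(X_{t_i},t_i)^2\big).
\]

For each $L$, center $G_L(X_{t_i},t_i)$ by its conditional mean given $\F_{t_i-102L}$. The resulting variables split into $CL/\ell$ martingale difference sequences. By \eqref{GG}, \eqref{Gtail} and \eqref{burk} with $p=\lambda$,
\[
\Big\|\frac1M\sum_{i<M}\G_\ell(X_{t_i},t_i)\Big\|_p\le C+Cp^2M^{-\g/2}\le C'.
\]
So, outside probability $e^{-\lambda}$, at least half of these terms are bounded by a constant. By Azuma's inequality, at least $c'M$ of the $E_i$ then occur, outside probability $e^{-c''M}$.

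Suppose that every relevant river moves by at most $a\ell$ in $\ell$ steps. Then $X_{t_{i+1}}-X_{t_i}\le2a\ell$ for all $i$. On $E_i$ this improves to $a\ell$, because rivers do not cross. Together with symmetry, this proves \eqref{delay}.

Start from $q(2,1)=0$ and apply \eqref{delay} $O(\log\log N)$ times. We obtain $\ell_0=N^{o(1)}$ with $q(\ell_0,M^{-10})\le N^Ce^{-\lambda}$.

\parttitle{Part II}
For $k\ge-2$ let $n_k=\ell_0M^{12+k}$. Set
\[
A_k=2M^{-10}n_k\quad(k\le0),\qquad A_{k+1}=\lambda^3M^HA_k\quad(k\ge0).
\]
Then $A_k\le2M^{-10}n_k$ and $A_{k-2}\le A_k/M$. Let $q_k=\P(\max_{j\le n_k}|X_j|>A_k)$. By Part I, $q_k\le N^Ce^{-\lambda}$ for $k\le0$. We claim that, for $k\ge0$ and $n_k\le N$,
\begin{equation}\label{rec}
q_{k+1}\le N^C(q_k+q_{k-2}+e^{-\lambda}).
\end{equation}
In the rest of this step we discard events whose probability is bounded by the right side.

Write $n=n_k$, and let $F_i$ be the displacement in $n$ steps of the river of $(0,in)$. Define $\Delta_i$ by
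\begin{equation}\label{split}
X_{(i+1)n}-X_{in}=F_i+\Delta_i.
\end{equation}
Apply Lemma~\ref{mart} at $(0,in)$ with $\ell=n_{k-2}$, $A=A_{k-2}$, $R_0=2MA_k$ and $D=2A_k$. Its hypothesis holds by a union bound and Markov's inequality. We may assume $\G\le\lambda$, and $R_0/\ell\le4M^{-7}$. Thus
\[
|\E[\Delta_i|\F_{in}]|\le CA_k/M,\qquad i<M.
\]
Truncate $\Delta_i$ at $\pm2A_k$. Azuma's inequality then bounds the partial sums of the $\Delta_i$ by $C\lambda\sqrt MA_k$.

Truncate $F_i$ at $\pm A_k$. It is centered by symmetry. Lemma~\ref{sums} with $p=\lambda$ bounds the partial sums of the $F_i$ by $C\lambda^2M^HA_k$. This proves \eqref{rec}.

After at most $\log N$ steps we reach $n_k\ge N$, with $q_k\le\exp(C\log^2N-\lambda)$ and $A_k\le N^{H+3/K'+o(1)}$. Since $K$ and $K'$ are arbitrary, the proof is complete. $\square$

\proofof{ of Proposition~\ref{red}}
Let $n$ be even, with $N^{1-2\alpha}\le n\le N^{1-\alpha}$ for a small $\alpha>0$. Let $M=\lfloor N/n\rfloor$, and use \eqref{split} again. By Proposition~\ref{apriori}, Lemma~\ref{mart} applies w.o.p.\ with $\ell=n^\beta$, $A=N^\e\ell^H$, $R_0=N^{H+\e}$ and $D=N^\e n^H$. If $\alpha$ is small enough, it gives
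\[
\E[\Delta_i|\F_{in}]\prec\ell^H+(N^H/\ell)^{1/2}n^H\le Cn^H/M.
\]
Hence $\sum_{i<M}\Delta_i\prec\sqrt M\,n^H$.

By \eqref{cm} and Lemma~\ref{cost}, any square integrable function $Y$ of $\eta$ and $\omega$ in a box of size $N$ satisfies
\begin{equation}\label{der}
\Big|\frac d{d\theta}\E^\theta Y\Big|_{\theta=0}\Big|\le CN^{\g/2}\|Y\|_2.
\end{equation}
So truncating $F_i$ at $\pm N^\e n^H$ changes its response by less than any power of $N$. Lemma~\ref{sums} now yields $\kappa_n\prec1$ and
\[
X_N-\kappa_nI_N\prec M^{H'}n^H\le N^{H-2\delta_0}
\]
for some $\delta_0>0$. The last incomplete block contributes only $\prec n^H$.

Apply \eqref{der} to this difference. It gives $|\kappa_N-\kappa_n|\le CN^{-\delta_0}$. The same $n$ serves for all $N'\in[N,2N]$, so $\kappa_N$ converges at this rate. The bound on the maximum over $k\le N$ follows by a union bound. $\square$

\proofof{ of Proposition~\ref{pos}}
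By Proposition~\ref{red}, it suffices to prove $\kappa_n\ge n^{-C\sqrt\e}$ for every small $\e>0$ and all large $n$.

For $1\le t\le n$, let $Z^{(t)}$ be the gap at level $n$ between the rivers of $(X_{t-1}\pm1,t)$. Let $\phi$ be the Gaussian density of the difference of two values of $B_{\le1/2}$ at distinct sites. Let $V_t$ be the difference of $B_{>1/2}+\omega$ between $(X_{t-1}-1,t)$ and $(X_{t-1}+1,t)$. Differentiating in $\theta$ one step at a time gives Russo's formula
\[
n\kappa_n=\sum_{t=1}^n\E\big[\phi(V_t)\,\E[Z^{(t)}|\F_t]\big].
\]
Here we used that $X_{t-1}$, $V_t$ and $Z^{(t)}$ do not depend on $B_{\le1/2}$ at level $t$. By \eqref{Gtail}, the variables $V_t$ are tight.

Consider the tube about $(X_t,t)$ with $R(u)=4u$ for $u\le n^\e$ and $R(u)=u^\beta$ for $n^\e<u\le n-t$. By Proposition~\ref{apriori}, w.o.p.\ the two rivers use only heights in this tube. By \eqref{Gtail}, the shift of Lemma~\ref{straight} has $\E\varrho^2\le C\e\log n$ for large $n$. Indeed, each $L\le2n^\e$ contributes $O(1)$, and the other $L$ contribute $O(1)$ in total.

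So there is an event in $\F_t$, of probability at least $1/2$, on which
\begin{itemize}
\item $\phi(V_t)\ge c$ and $\varrho^2\le C\e\log n$;
\item the rivers leave the tube with conditional probability at most $n^{-20}$.
\end{itemize}
We work given $\F_t$ on this event. In the straightened network the mean gap is $2$. By \eqref{cm}, it follows that $\E'Z^{(t)}\ge1$. Since $Z^{(t)}\le2n$, H\"older's inequality gives
\[
1\le\E'Z^{(t)}\le(2n)^{1/q}\big(\E Z^{(t)}\big)^{1-1/q}e^{(q-1)\varrho^2/2}.
\]
Taking $q=\e^{-1/2}$ gives $\E Z^{(t)}\ge n^{-C\sqrt\e}$, as required. $\square$

\subsection{Weak convergence to the Kraichnan flow}\label{s2}

The large parameter is now $T$. For later use we allow some conditioning. Call a law \emph{tame at scale $T$} if it is $\P$, or if it is $\P(\cdot|\F_{-10T})$ at a point of the event $\{\G_{10T}(0,-10T)\le\log T\}$.

Uniformly over tame laws, over sites $(x,t)$ with $|x|\le50T$ and $0\le t\le10T$, and over $m\le2T$, the displacement $D_m$ in $m$ steps of the river of $(x,t)$ satisfies
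\begin{equation}\label{inputs}
D_m\prec m^H,\qquad D_m-\kappa I_m(x,t)\prec m^{H-\delta_0},\qquad \G_m(x,t)\prec1.
\end{equation}
Under $\P$ this has been proved. The conditioning event has probability at least $1/2$, so the first two bounds hold w.o.p.\ at some point of it. By \eqref{erase}, the laws of the landscape at any two such points differ, in the relevant region, by a shift of norm $O(\log T)$. By \eqref{cm}, the two bounds hold at all such points.

For the third bound, write $g^t=g^{-10T}+(g^t-g^{-10T})$. The first term contributes $O(\log T)$ to $\G_m$. The second is independent of $\F_{-10T}$, and its contribution has Gaussian tails.

All rivers considered in this subsection stay in the region where \eqref{inputs} holds. As the estimates are simultaneous in the starting sites, these sites may be $\F_t$-measurable. Define
\begin{equation}\label{sigma}
\sigma^2=8H\kappa^2\int_\R\Big(|t|^{-\g}-(1+t^2)^{-\g/2}\Big(1-\frac\g{1+t^2}\Big)\Big)dt.
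\end{equation}
The integrand is positive and integrable, so $0<\sigma<\infty$.

\begin{propos}\label{two}
For every small $a>0$ there is $\delta>0$ such that the following holds under tame laws. Let $T^\zeta\le w\le T$ and $w^{1+a}\le n\le\min(T,w^{1+\g-a})$, and put $S_n=(nw^{1-\g})^{1/2}$. Take two rivers at level $t\le T$, within $20T$ of the origin, with gap $z=O(w)$. Let $\Delta_k$ be the change of their gap in $k$ steps. Then
\begin{itemize}
\item[(i)] $\max_{k\le n}|\Delta_k|\prec S_n$;
\item[(ii)] $\E[\Delta_n|\F_t]\prec S_n(n/w)^{-1/8}$;
\item[(iii)] $\E[\Delta_n^2|\F_t]-\sigma^2nz^{1-\g}\prec S_n^2w^{-\delta}$.
\end{itemize}
\end{propos}

\proofof{}
{\bf a)} We first show that (i), for a given $n$, implies (ii). Apply Lemma~\ref{mart} about one of the starting sites, with
\[
\ell=w(n/w)^{1/4},\qquad A=T^\e\ell^H,\qquad R_0=T^\e w,\qquad D=T^\e S_n.
\]
Since $H(1+\g/4)<1$, we have $A\le w$ for small $\e$. The hypothesis then follows from \eqref{inputs} and from (i) for the auxiliary rivers. The resulting bound is $\ell^H+(w/\ell)^{1/2}S_n$, up to powers of $T^\e$. As $S_n=w^H(n/w)^{1/2}$, this is (ii).

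{\bf b)} Let $n\le w^{1+2a}$, with $a\le\delta_0/4$. Put $J_k=I_k(x+z,t)-I_k(x,t)$, where $(x,t)$ is the left starting site. By \eqref{inputs},
\[
\Delta_k-\kappa J_k\prec n^{H-\delta_0}\le S_nw^{-\delta_0/2},\qquad k\le n.
\]
By \eqref{cov}, $|K(0,s)-K(z,s)|\le C\min\big((1+|s|)^{-\g},w^2|s|^{-\g-2}\big)$. So, under $\P$,
\[
\E J_k^2=2k\sum_{s\in\Z}\big(K(0,s)-K(z,s)\big)+O(w^{2H})
=\kappa^{-2}\sigma^2kz^{1-\g}+O(k+w^{2H}).
\]
The predicted part $\E[J_k|\F_t]$ is bounded by a constant times
\[
\sum_{u\le k}\min(u^{-\g/2},wu^{-1-\g/2})\,\G_u,
\]
where each $\G_u$ is a maximum over boundedly many points of level $t$. So it is $\prec w^H$, and its variance under $\P$ is $O(w^{2H})$. The rest of $J_k$ is Gaussian and independent of $\F_t$. Since $w^H\le S_nw^{-a/2}$, we obtain (i) and (iii).

{\bf c)} For $n'>w^{1+2a}$, define $n$ by $n'/w=(n/w)^{9/8}$. Cut $[t,t+n']$ into $M\asymp(n/w)^{1/8}$ blocks of lengths between $n/2$ and $n$, and assume the proposition for these lengths. Stop if the gap increases by more than $w$.

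By (ii), each block increment has conditional mean $\prec S_n/M$. By (i) and Azuma's inequality, the stopped change of the gap is $\prec\sqrt MS_n\asymp S_{n'}$. Since $S_{n'}\le w^{1-a/2}$, w.o.p.\ no stopping occurs. This proves (i) for $n'$, and (ii) follows by a).

Now expand $\Delta_{n'}^2$ over the blocks. The cross terms have total conditional mean
\[
\prec M\cdot S_{n'}\cdot S_n/M\asymp S_{n'}^2M^{-1/2}.
\]
For the squares use (iii). The power $1-\g$ of the gap changes by $\prec S_{n'}^{1-\g}\le w^{(1-\g)(1-a/2)}$. This gives (iii) for $n'$, with a smaller $\delta$.

A number of such steps that depends only on $a$ covers the whole range. $\square$

\medskip

Now take $w=T^\zeta$. Cut $[0,T]$ into blocks with endpoints $t_i$ and lengths of order $w^{1+19\g/20}$, and put $\tau_i=(t_{i+1}-t_i)/T$.

\begin{corol}\label{blocks}
There is $\delta>0$ such that the following holds under tame laws. Take two rivers that start at one of the levels $t_i$, within $15T$ of the origin, with gap $\prec w$. Their gap is $\prec w$ up to level $T$, and it changes by $\prec wT^{-\delta}$ within a block. If $z_i$ is the gap at $t_i$ divided by $w$, and $d_i=z_{i+1}-z_i$, then
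\[
\E[d_i|\F_{t_i}]\prec\tau_iT^{-\delta},\qquad
\E[d_i^2|\F_{t_i}]-\sigma^2\tau_iz_i^{1-\g}\prec\tau_iT^{-\delta}.
\]
\end{corol}

\proofof{}
Use Proposition~\ref{two} with $T^\e w$ in place of $w$. Part (i) with $n=T$, and $a$ depending on $\e$, bounds the gap. For a single block, $a$ can be taken independent of $\e$. There $\tau_i\asymp w^{-\g/20}$, and (ii) bounds the conditional mean by $\tau_i^{1/2}w^{-19\g/160}\asymp\tau_iw^{-3\g/32}$. The other claims are (i) and (iii). $\square$

\proofof{ of Theorem~\ref{flow}}
Take $T$ to be a large multiple of $n$, and include the starting levels among the $t_i$. Apply Corollary~\ref{blocks} to every pair of rivers and polarize. Up to errors that vanish in probability, the rescaled relative positions are martingales with vanishing jumps, and their brackets are given by \eqref{kr}.

By the standard diffusion approximation argument \cite[Section~7.4]{EK}, they are tight when stopped on leaving a bounded set, and every limit satisfies \eqref{kr}. There is no explosion, since the coefficients grow sublinearly. Each limiting gap is a continuous local martingale of constant sign, so it is absorbed at zero. This identifies the limit. $\square$

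\medskip

We also need a quantitative version for two rivers. The diffusion with generator $\frac12\sigma^2z^{1-\g}\partial_z^2$, started at $z$, avoids zero up to time $t$ with probability
\[
u(t,z)=\frac1{\G(\zeta)}\int_0^{bz^{1+\g}/t}y^{\zeta-1}e^{-y}dy.
\]
We use only that $u$ solves $\partial_tu=\frac12\sigma^2z^{1-\g}\partial_z^2u$, and that
\begin{equation}\label{uz}
\partial_zu(t,z)=\frac{(b/t)^\zeta}{\G(1+\zeta)}\,e^{-bz^{1+\g}/t}.
\end{equation}
Both are direct computations.

\begin{lemma}\label{quant}
There is $\delta_1>0$ such that the following holds w.o.p.\ under tame laws. Let $Z_t$ be the gap between two rivers started at level $0$, within $15T$ of the origin, with $Z_0\le T^\zeta$. Then, with $s=T^{1-\delta_1}$,
\[
\big|\E[u(s,Z_T)|\F_0]-u(T+s,Z_0)\big|\le T^{-\delta_1}.
\]
\end{lemma}

\proofof{}
Let $U(t,z)=u(1+T^{-\delta_1}-t,z)$ on $[0,1]\times[0,\infty)$. By \eqref{uz}, the derivatives $\partial_tU$, $\partial_zU$ and $\partial_z^2U$ are bounded and $\g$-H\"older, with constants $O(T^{C\delta_1})$.

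Expand $U(t_{i+1}/T,z_{i+1})-U(t_i/T,z_i)$ to second order. By Corollary~\ref{blocks} and the equation for $u$, its conditional mean is $\prec\tau_iT^{C\delta_1-c}$, with $c>0$ independent of $\delta_1$. Sum over $i$, use $u(Tt,T^\zeta z)=u(t,z)$, and take $\delta_1$ small. $\square$

\subsection{Verification of Hack's law}\label{s3}

So far we have not distinguished a small gap from a zero gap. The next proposition does this, even after conditioning on a rare event in the past.

\begin{propos}\label{merge}
Fix $0<\e\le\delta_1/2$. For large $T$, and every $E\in\F_0$ with $\P(E)\ge T^{-4}$, the rivers of $(\pm T^{\zeta(1-\e)},0)$ meet by level $3T$ with probability at least $1/2$ given $E$.
\end{propos}

We postpone its proof, and first derive Theorem~\ref{hack}.

\paragraph{Duality and the density of rivers}
If $(x,t)$ drains to $(x+e,t+1)$, draw a dual edge from $(x,t+1)$ to $(x-e,t)$. Dual paths do not cross rivers. They follow the steepest ascent of $B+\omega$, with the levels taken in reverse order. By symmetry, the dual network is therefore a reflected copy, in law, of the original one.

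Let $Z_n(z)$ be the gap at level $n$ between the rivers of $(0,0)$ and $(z,0)$. Let $W_n$ be the number of sites of level $-n$ in the basin of the origin. The basin lies between two dual paths, so $W_n$ has the law of $Z_n(2)/2$. In particular $\E W_n=1$.

Let $\RR_n$ be the set of sites of level $n$ reached from level $0$. Its density among the sites of that level is
\[
\rho_n=\P(\LL\ge n)=\P(Z_n(2)>0)\ge1/(n+1).
\]
Each gap of $\RR_n$ comes from exactly one pair of neighboring sites of level $0$. So $\nu_n(r)=\P(0<Z_n(2)\le r)$ is the density of points of $\RR_n$ whose right neighbor in $\RR_n$ is within distance $r$.

By duality, $p_n(z)=\P(Z_n(z)>0)$ is the probability that $z/2$ consecutive sites meet $\RR_n$. Decomposing according to the leftmost point of $\RR_n$ among them gives
\begin{equation}\label{pn}
p_n(z)=\tfrac12\,\E\min(Z_n(2),z).
\end{equation}

\begin{lemma}\label{needle}
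For every small $\delta>0$, the set of $n$ with $\nu_n(n^{\zeta-\delta})\le n^{-\zeta-\delta/4}$ has density one.
\end{lemma}

\proofof{}
Let $r=T^{\zeta(1-\e)}$ and $s\le T^2$. Call a point of $\RR_s$ \emph{good} if all rivers starting within distance $r$ of it at level $s$ meet by level $s+3T$. Apply Proposition~\ref{merge}, translated, with $E$ the event that a given site is in $\RR_s$. At least half of the points of $\RR_s$, in the sense of density, are good. The good points of an interval of length $r$ have a single descendant at level $s+3T$. Hence
\[
\rho_{s+3T}\le\rho_s/2+C/r.
\]
Iterating with $T\approx n/\log^2n$, and using that $\e$ is arbitrary, gives $\rho_n\le n^{-\zeta+o(1)}$.

Next let $E$ be the event that a given site is in $\RR_s$ and has its right neighbor within distance $r$. The same proposition gives
\[
\nu_s(r)\le2(\rho_s-\rho_{s+3T})+T^{-4}.
\]
Take $T\approx n^{1-\delta/2}$, and take $\e$ so small that $r\ge n^{\zeta-\delta}$. Summing over $s\in[n/2,n]$, the average of $\nu_s(n^{\zeta-\delta})$ is at most
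\[
CT\rho_{\lfloor n/2\rfloor}/n+T^{-4}\le n^{-\zeta-\delta/3}
\]
for large $n$. Markov's inequality concludes the proof. $\square$

\proofof{ of Theorem~\ref{hack}}
Let $\delta=\zeta\delta_1/2$ and $s=n^{1-\delta_1}$. Then $u(s,y)\ge1-1/n$ for $y\ge n^{\zeta-\delta}$ and large $n$. Also $\P(0<Z_n(z)\le r)\le z\nu_n(r)$, by a union bound over neighboring pairs. Lemmas~\ref{quant} and~\ref{needle} thus give, for $n$ in a set of density one,
\begin{equation}\label{pu}
p_n(z)=u(n+s,z)+O(n^{-\delta/4}),\qquad z\le n^\zeta.
\end{equation}
By \eqref{pn},
\[
\rho_n-\nu_n(z)\le2p_n(z)/z\le\rho_n.
\]
Take $z=n^{\zeta-\delta/8}$, and use Lemma~\ref{needle} again together with \eqref{uz}. We obtain $\rho_n\sim2(b/n)^\zeta/\G(1+\zeta)$ along a set of density one. Since $\rho_n$ is monotone, this holds along all integers.

We turn to the area. Since $\E W_k=1$ for all $k$,
\begin{equation}\label{area}
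\P(\AA\ge a,\ \LL<n)\le n/a.
\end{equation}
With $n\approx a^h$, this gives $\P(\AA\ge a)\le Ca^{-(1-h)}$, because $\zeta h=1-h$.

For the lower bound, \eqref{pn} gives $\P(Z_k(2)>z)\ge2(p_k(2z)-p_k(z))/z$. Take $z\approx k^\zeta/3$. By \eqref{pu} and \eqref{uz}, $\P(W_k\ge ck^\zeta)\ge ck^{-\zeta}$ for a set of $k$ of density one.

Let $\Theta$ be the fraction of $k\in[n/2,n]$ with $W_k\ge ck^\zeta$. Then $\Theta\le1$ and $\E\Theta\ge c'n^{-\zeta}$, while $\P(\Theta>0)\le Cn^{-\zeta}$. So $\P(\Theta\ge c'')\ge c''n^{-\zeta}$. On this event $\AA$ is at least a constant times $n^{1+\zeta}$. This completes the proof of \eqref{tails}.

Finally, condition on $\{\AA\ge a\}$. The variables $\AA/a\ge1$ and $\LL/a^h$ are tight, by \eqref{tails}. By \eqref{area}, the conditional probability of $\{\LL<\e a^h\}$ is at most $C\e+o(1)$. Also $\LL\ge1$ when $a\ge2$. Hence $\log(\LL/\AA^h)$ is tight. $\square$

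\proofof{ of Proposition~\ref{merge}}
Let $\Q=\P(\cdot|E)$, and let $Z_t$ be the gap of the two rivers. The river $X$ lies between them.

For $t\ge T/2$ and $L\le T/204$, the bound \eqref{Gtail} remains valid under $\Q$. For larger $L$ we have $\Q(G_L>v)\le CT^4e^{-cv^2}$. By \eqref{GG}, therefore,
\begin{equation}\label{Qtail}
\Q\big(\G_m(X_t+y,t)>v\big)\le Ce^{-cv^2},\qquad t\ge T/2,\quad m\le T^{1-\delta_1/3}.
\end{equation}

\parttitle{Part I}
We bring the gap down to a constant. Fix a large $T_*$. Put $T_0=T$ and $T_{k+1}=\lceil T_k^{1-\delta_1/2}\rceil$, up to the first index $k_*$ with $T_{k_*}\le T_*$. Let $r_k=2T_k^{\zeta(1-\e)}$. Choose any integer $t_1\in[T,2T]$, and set $t_{k+1}=t_k+T_k$ for $k\ge1$.

We have $u(s,z)\ge c$ for $z\ge s^\zeta$, and $u(T_k,r_k)\le CT_k^{-\zeta\e}$. Moreover $r_{k+1}\ge(2T_k)^{\zeta(1-\delta_1)}$. Lemma~\ref{quant} under $\P$ holds w.o.p., and hence also on most of $E$. It gives
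\[
\Q(Z_{t_1}>r_1)\le CT^{-\zeta\e}.
\]

For $1\le k<k_*$, condition on $\F_{t'}$, where $t'=t_k-10T_k\ge T/2$. By \eqref{Qtail}, outside $\Q$-probability $C/T_k$, the conditional law is the translate by $(X_{t'},t_k)$ of a law tame at scale $T_k$. If $Z_{t_k}\le r_k$, both rivers are within $15T_k$ of $X_{t'}$ at level $t_k$. Lemma~\ref{quant} then gives
\[
\Q(Z_{t_k}\le r_k,\ Z_{t_{k+1}}>r_{k+1})\le CT_k^{-\zeta\e}.
\]
These bounds sum to at most $CT_*^{-\zeta\e}$. Fix $T_*$ so that this is at most $1/8$, and let $z_*=\lceil2T_*^\zeta\rceil$. As $t_1$ varies, we find at least $T$ levels $t\in[T,3T]$ with $\Q(Z_t>z_*)\le1/8$.

\parttitle{Part II}
We show that a bounded gap cannot persist. Let $E_t\in\F_t$ be the event that $\G_m(X_t+y,t)\le v_*$ for all integers $|y|\le2z_*$ and $1\le m\le z_*$. By \eqref{Qtail}, we can fix $v_*$ so that $\Q(E_t)\ge7/8$.

On $E_t\cap\{0<Z_t\le z_*\}$, the predicted slopes are bounded in the region that the two rivers can reach in $z_*$ steps. The fresh noise contains the i.i.d.\ Gaussian field $B_{\le1/2}$ at all later levels. So the two rivers meet within $z_*$ steps with conditional probability at least a constant $c_*>0$. They meet for the first time only once, and therefore
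\[
\sum_t\Q(E_t,\ 0<Z_t\le z_*)\le z_*/c_*.
\]
For one of the levels $t$ found in Part I, we conclude that
\[
\Q(Z_t>0)\le\frac18+\frac18+\frac{z_*}{c_*T}\le\frac12
\]
when $T$ is large. $\square$

\end{document}
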